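\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\title{On complex metrics of constant curvature and the space form problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Three classical results describe the closed Riemannian manifolds of constant curvature. By the Killing--Hopf Theorem they are quotients of $S^n$, $\R^n$ or $\Hy^n$. By Bieberbach's Theorem the flat ones are finitely covered by tori. By Mostow's Theorem the hyperbolic ones are rigid in dimension at least three.

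This article studies the same problem for \emph{complex metrics}, that is, smooth fields of non-degenerate symmetric $\C$-bilinear forms on $\C TM=TM\otimes\C$. Bonsante and El Emam \cite{BE} proved that a complex metric has constant curvature $-1$ exactly when it comes from an equivariant immersion of $\widetilde M$ into the quadric $\{z_1^2+\dots+z_{n+1}^2=-1\}$. On surfaces they used Bers' Theorem to construct a connected component of the space of positive complex metrics of curvature $-1$. Its elements have quasi-Fuchsian holonomy. They are now called \emph{Bers metrics}, and have found applications in higher Teichm\"uller theory \cite{ES}. It is natural to ask which pointwise condition makes the immersion well behaved globally, and what becomes of Bers' Theorem in higher dimension.

Some condition is needed. Witten \cite{W} exhibited flat complex metrics on $S^n$ and on $S^1\times S^{n-1}$, flat wormholes, and complex spheres of curvature $1$ with the wrong volume. He proposed to discard such solutions of Einstein's equations by requiring the metric to be \emph{allowable} in the sense of Kontsevich and Segal \cite{KS}, and he checked that this removes his rotationally symmetric examples.

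We show that a weaker condition restores the global theory, with no symmetry assumption. Under this condition:
\begin{itemize}
\item the closed manifolds of positive or zero curvature are the classical ones, in every dimension;
\item in negative curvature the holonomy is Anosov in every dimension, which generalizes the quasi-Fuchsian holonomy of Bers metrics;
\item in negative curvature and odd dimension the holonomy is real, so Bers' deformations have no analogue there.
\end{itemize}

\subsection{Sectorial complex metrics}
We call a complex metric $g$ \emph{sectorial} if no real vector is timelike or isotropic:
\[
g(X,X)\notin(-\infty,0]\qquad\text{for all }X\in TM\setminus\{0\}.
\]
We call $g$ \emph{uniformly sectorial} if there are a \emph{complete} Riemannian metric and $\kappa>0$ such that, for every unit vector $X$, the number $g(X,X)$ has modulus at most $1/\kappa$ and distance at least $\kappa$ from $(-\infty,0]$. On a closed manifold the two notions agree.

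By \cite[Theorem 2.2]{KS}, $g$ is allowable if and only if at each point it has the form $\sum\lambda_jy_j^2$ in real coordinates, with $\sum|\arg\lambda_j|<\pi$. Allowable metrics are therefore sectorial. The converse fails: for $g_0$ Riemannian, $e^{i\psi}g_0$ is sectorial for $|\psi|<\pi$, but allowable only for $|\psi|<\pi/n$. Excluding isotropic vectors alone would not suffice for our results, since the opposite of the round metric on $S^n$ has curvature $-1$.

Here are the basic examples. Let $(M,g_0)$ be a spherical or hyperbolic manifold, and let $Y$ be a vector field on $M$. The map $p\mapsto\exp_p(iY(p))$ sends $\widetilde M$ equivariantly into the complexified space form. When the pull-back of the holomorphic metric is non-degenerate, we call it an \emph{imaginary deformation} of $g_0$. It has the same curvature and holonomy as $g_0$, and it is sectorial if $Y$ is $C^1$-small.

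In the statements below, $M$ is connected, $n=\dim M\ge2$, and the curvature is real and normalized to $1$, $0$ or $-1$.

\subsection{Complete metrics}
Section \ref{s:CH} proves versions of the Cartan--Hadamard and Myers Theorems.

\begin{theoremintro}\label{A}
Let $g$ be a uniformly sectorial complex metric of constant curvature $k$ on $M$.
\begin{itemize}
\item If $k\le0$, then $\widetilde M$ is diffeomorphic to $\R^n$ and the developing map is a proper embedding.
\item If $k=1$, then $M$ is closed, it carries a Riemannian metric $g_0$ of curvature $1$, and $g$ is an imaginary deformation of $g_0$.
\end{itemize}
\end{theoremintro}

\subsection{Closed manifolds of curvature $0$ and $-1$}
The next three theorems are proved in Sections \ref{s:flat}, \ref{s:anosov} and \ref{s:rigid}.

\begin{theoremintro}\label{B}
Let $g$ be a flat sectorial complex metric on a closed manifold $M$. Then the linear holonomy of $g$ is finite, and $M$ carries a flat Riemannian metric.
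\end{theoremintro}

\begin{theoremintro}\label{C}
Let $g$ be a sectorial complex metric of curvature $-1$ on a closed manifold $M$. Then $\pi_1(M)$ is Gromov hyperbolic, and the holonomy $\pi_1(M)\to O(n+1,\C)$ is projective Anosov. If $M$ is an oriented surface, then $g$ is a Bers metric.
\end{theoremintro}

\begin{theoremintro}\label{D}
Let $g$ be a sectorial complex metric of curvature $-1$ on a closed manifold $M$ of odd dimension. Then $M$ carries a hyperbolic Riemannian metric $g_0$, and $g$ is an imaginary deformation of $g_0$. In particular, the holonomy is conjugate to a uniform lattice of $O(n,1)$.
\end{theoremintro}

For allowable metrics these results give the following.

\begin{corollaryintro}\label{E}
Assume that $k\ge0$ or that $n$ is odd. A closed $n$-manifold carries an allowable complex metric of constant curvature $k$ if and only if it carries a Riemannian one. If $k\ne0$, the complex volume of every such allowable metric is the volume of a Riemannian metric of curvature $k$ on the same manifold.
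\end{corollaryintro}

One case is left incomplete. Theorem \ref{D} is false for $n=2$, because of Bers metrics. For even $n\ge4$ and $k=-1$ we prove Theorem \ref{C}, but we do not know whether the holonomy must be real.

\subsection{Methods and related work}
Theorem \ref{A} comes from the gradient flow of the real part of the complex distance. The other three theorems rest on one observation, proved in Section \ref{s:iso}: suitable intersections of the developing image with isotropic linear equations are graphs of quasiconformal maps of the plane.

For $n=2$, sectoriality means that the geodesics of $\Hy^3$ parametrized by the developing map locally form a foliation, up to their endpoints. Davalo \cite{Dav} calls such immersions \emph{fitting}. He proved that their holonomy is quasi-Fuchsian, and that not every quasi-Fuchsian representation arises in this way. The two-dimensional case of Theorem \ref{C} is thus essentially his.

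Kontsevich and Segal \cite{KS} noted that allowable subspaces project isomorphically onto Euclidean real forms. Our use of timelike fibres is modelled on the theory of spacelike submanifolds of pseudo-hyperbolic spaces \cite{BM,BK} and on geometric fibrations \cite{KMT}. The second half of the proof of Theorem \ref{B} follows the approach of Fried, Goldman and Hirsch to nilpotent holonomy \cite{FGH}. The proof of Theorem \ref{D} zooms in at a typical limit point, as Mostow's does \cite{Mos}, and it recovers cross-ratios from eigenvalues, as in \cite{Ben}.

\section{Sectorial complex metrics}

\subsection{Models and developing maps}
We write $v\cdot w=\sum v_jw_j$ and $v^2=v\cdot v$, and we denote by $\|v\|$ the Hermitian norm. The model spaces are
\[
\X_n^{0}=\C^n,\qquad \X_n^{\pm1}=\{z\in\C^{n+1}\mid z^2=\pm1\}.
\]
A complex metric of constant curvature $k$ on $M$ has a \emph{developing map}. This is an isometric immersion $z\colon\widetilde M\to\X^k_n$, equivariant under a \emph{holonomy} representation $\rho$ of $\Gamma=\pi_1(M)$ into $O(n+1,\C)$, or into $O(n,\C)\ltimes\C^n$ if $k=0$.

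For $k=-1$ this is \cite[Section 4.2]{BE}, and the case $k=1$ follows by changing the sign of the metric. For $k=0$ one integrates a parallel orthonormal coframe, which is closed because the Levi-Civita connection is torsion free. In all cases $dz$ extends to an isometry from $\C T_x\widetilde M$ onto $T_{z(x)}\X^k_n$.

A real subspace is \emph{timelike} if the bilinear form is real and negative definite on it. If $g$ is sectorial, then $dz(T_x\widetilde M)$ meets every timelike subspace trivially. We will also use the inequality
\begin{equation}\label{eq:re}
\|\Re v\|\ge\Re\sqrt{v^2},
\end{equation}
where the root has non-negative real part. To check it, write $v=x+iy$ and $\sqrt{v^2}=s+it$. Then $s^2-t^2=\|x\|^2-\|y\|^2$ and $st=x\cdot y$. If $s>\|x\|$, then $|t|>\|y\|$, and this contradicts the Cauchy--Schwarz inequality.

\subsection{Linear algebra}
Let $g$ be uniformly sectorial. We denote by $|\cdot|$ and $d$ the norm and distance of the auxiliary complete Riemannian metric. The dual form on covectors is also written $g$. A \emph{sector} is a set $\{re^{i\phi}\mid r>0,\ \phi\in I\}$, where $I\subset(-\pi,\pi)$ is an interval. Its \emph{opening} is the length of $I$.

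\begin{Lemma}\label{l:lin}
There are $c,\eps>0$ such that the following hold at every point.
\begin{itemize}
\item[(a)] The numbers $g(X,X)+t$, with $X\neq0$ real and $t\ge0$, lie in a sector of opening $\pi-\eps$.
\item[(b)] $\Re\sqrt{g(X,X)}\ge c|X|$ for all real $X$.
\item[(c)] If $\alpha$ is a complex covector with $g(\alpha,\alpha)\in[0,\infty)$, then $|\Re\alpha|\ge c|\alpha|$. If $g(\alpha,\alpha)=1$, then also $|\Re\alpha|\ge c$.
\end{itemize}
\end{Lemma}

\begin{proof}
The forms on Euclidean $\R^n$ that satisfy the bounds with a given $\kappa$ make up a compact set. So it suffices to treat a single form, and (b) is then clear.

By a theorem of Dines \cite{Din}, a complex valued quadratic form on a real vector space with no non-trivial zero has as image either $\C$ or a closed convex cone of angle less than $\pi$. Applying this to $g+dt^2$ gives (a).

For $Z=X+iY\ne0$, part (a) shows that $g(Z,\overline Z)=g(X,X)+g(Y,Y)$ is not in $(-\infty,0]$. In particular the form is non-degenerate. If $\beta=g(Z,\cdot)$ is a real covector, then $g(\beta,\beta)=\beta(Z)$ is the conjugate of $\beta(\overline Z)=g(Z,\overline Z)$. Hence $\alpha=i\beta$ cannot satisfy $g(\alpha,\alpha)\in[0,\infty)$, and (c) follows by compactness.
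\end{proof}

Part (c) will be applied to a complex function $f$ in two ways.
\begin{itemize}
\item If $g(df,df)=1$, then $|d\Re f|\ge c$.
\item If $df$ is non-zero and isotropic at $x$, then no non-zero multiple of $df$ has vanishing real part. So $f$ is a submersion to $\C$ at $x$. If moreover $f(x)=0$, this zero is \emph{stable}: every continuous function uniformly close to $f$ near $x$ has a zero near $x$.
\end{itemize}

\section{Cartan--Hadamard and Myers Theorems for complex metrics}\label{s:CH}

In this section $N$ is a connected manifold of dimension $n\ge1$. We assume that $z\colon N\to\X^k_n$ is an isometric immersion for a uniformly sectorial metric $g$.

\subsection{The complex distance}
For $x,y\in N$ we define $F(x,y)$ and the multivalued \emph{complex distance} $\sigma$ as follows.
\[
\begin{array}{c|c|c}
k&F(x,y)&\text{values of $F$ for which }r=0\\ \hline
-1&-z(x)\cdot z(y)=\cosh\sigma&[-1,1]\\
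0&(z(x)-z(y))^2=\sigma^2&(-\infty,0]\\
1&z(x)\cdot z(y)=\cos\sigma&[1,\infty)
\end{array}
\]
Here $r(x,y)=\Re\sigma$. Put $\ell=\infty$ if $k\le0$, and $\ell=\pi$ if $k=1$. Requiring $0\le r\le\ell$ makes $r$ a well-defined continuous function. For $k=1$, we have $r=\pi$ exactly when $F\in(-\infty,-1]$.

Fix $x_0\in N$ and put $w=z(x_0)$. Regard $F$ and $r$ as functions of $x$, with $y=x_0$. Then $g(dF,dF)$ equals $F^2-1$, $4F$ or $1-F^2$, for $k=-1,0,1$ respectively. So on the open set $U=\{0<r<\ell\}$ the local branches of $\sigma$ satisfy $g(d\sigma,d\sigma)=1$. By Lemma \ref{l:lin}, $|dr|\ge c$ on $U$.

\begin{Lemma}\label{l:ball}
The point $x_0$ has an open neighbourhood $B\cong\R^n$ such that $B\setminus\{x_0\}\subset U$ and $r\ge c\,d(x_0,\cdot)$ on $B$. For $0<R<\ell$, the set $B\cap\{r\le R\}$ is compact, and $B\cap\{r>R\}\cong S^{n-1}\times\R$.
\end{Lemma}

\begin{proof}
Use normal coordinates $X$ at $x_0$ for the auxiliary metric. The small solution $\sigma^2$ is a smooth function, with $\sigma^2=g(X,X)+O(|X|^3)$. By Lemma \ref{l:lin}(b), near $x_0$ the function $r$ is positive off $x_0$ and has positive radial derivative. So for small $r_0$, the component $B_0$ of $\{r\le r_0\}$ containing $x_0$ is a smooth star-shaped ball.

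On $U$ consider the vector field $\nabla r/|\nabla r|^2$. It has norm at most $1/c$, and it increases $r$ at unit speed. By completeness, its trajectories can be continued as long as $0<r<\ell$. The trajectories leaving $\partial B_0$ therefore sweep out a collar $\partial B_0\times[r_0,\ell)$. Let $B$ be the union of $B_0$ and this collar.

The backward trajectory from $x\in B\setminus\{x_0\}$ converges to $x_0$ and has length at most $r(x)/c$. The other claims follow from the construction.
\end{proof}

\subsection{Non-positive curvature}

\begin{Theorem}\label{t:CH}
If $k\le0$, then $N\cong\R^n$ and $r(x,y)\ge c\,d(x,y)$ for all $x,y\in N$. In particular, for $x\ne y$:
\begin{itemize}
\item if $k=-1$, then $F(x,y)\notin[-1,1]$ and $|F(x,y)|\ge\sinh(c\,d(x,y))$;
\item if $k=0$, then $F(x,y)\notin(-\infty,0]$ and $|F(x,y)|\ge c^2d(x,y)^2$.
\end{itemize}
The map $z$ is a proper embedding.
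\end{Theorem}

\begin{proof}
Along a convergent sequence in $B$ the function $r$ is bounded, so the sequence stays in a compact subset of $B$. Thus $B$ is open and closed, and $B=N$. Since $x_0$ is arbitrary, the remaining claims follow.
\end{proof}

\subsection{Positive curvature}

\begin{Theorem}\label{t:Myers}
If $k=1$ and $n\ge2$, then $N$ is compact.
\end{Theorem}

\begin{proof}
The set $B$ is bounded, so $\overline B$ is compact. The set $S=\overline B\setminus B$ is the decreasing intersection of the closures of the connected sets $B\cap\{r>R\}$, so it is connected. It lies in $P=\{r=\pi\}$. The set $B\setminus\{x_0\}$ is open and closed in $U$. Hence every connected subset of $U$ that meets $B$ is contained in $B$.

A point $p\in P$ is of one of three types.
\begin{itemize}
\item[(i)] $F(p)<-1$. Near $p$ write $F=-\cosh\tau$ with $\tau(p)>0$. Then $g(d\tau,d\tau)=-1$, so $\Im\tau$ has no critical points. Locally $P$ is the hypersurface $\{\Im\tau=0\}$, and it cuts a small ball into two halves contained in $U$.
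\item[(ii)] $F(p)=-1$ and $z(p)\ne-w$. The gradient of $F$ at $p$ is the non-zero isotropic vector $w+z(p)$, so $F$ is a submersion at $p$. Locally $P$ is a half-hyperplane, and its complement in a small ball is connected.
\item[(iii)] $z(p)=-w$. Then $-F=F(\cdot,p)$. By Lemma \ref{l:ball} at $p$, a small punctured ball around $p$ misses $P$. This punctured ball is connected.
\end{itemize}

Let $S'\subset S$ be the topological boundary of $\overline B$. Points of $S$ of type (ii) or (iii) are interior to $\overline B$, so $S'$ consists of points of type (i). At such a point exactly one of the two halves lies in $B$, so all nearby points of $P$ belong to $S'$. Thus $S'$ is open and closed in $S$. If $S'$ is empty, then $\overline B=N$ and we are done.

Otherwise $S=S'$ is a closed connected hypersurface. On it $F=-\cosh\tau$, with $\tau$ real and positive. Write
\[
z=-\cosh(\tau)\,w+\sinh(\tau)\,y,\qquad y\in w^\perp,\quad y^2=-1.
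\]
Then $g=-d\tau^2+\sinh^2(\tau)\,dy\cdot dy$ on $S$. Hence $dy\cdot dy=(g+d\tau^2)/\sinh^2\tau$ is sectorial. Applying Theorem \ref{t:CH} to $y\colon S\to\X^{-1}_{n-1}$ gives $S\cong\R^{n-1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $k\le0$, apply Theorem \ref{t:CH} to $\widetilde M$.

For $k=1$, Theorem \ref{t:Myers} shows that $\Gamma$ is finite. After conjugation, $\rho(\Gamma)\subset O(n+1)$. Every point of $\X^1_n$ is uniquely of the form $\exp_p(iY)$, with $p\in S^n$ and $Y\in T_pS^n$; explicitly, $p=\Re z/\|\Re z\|$. The fibre over $p$ is a sheet of a hyperboloid in $\R p\oplus ip^\perp$, and its tangent spaces are timelike.

So $x\mapsto p(z(x))$ is an equivariant local diffeomorphism $\widetilde M\to S^n$. Since $\widetilde M$ is compact, it is a diffeomorphism. It identifies $M$ with $S^n/\rho(\Gamma)$, and it identifies $z$ with $p\mapsto\exp_p(iY(p))$ for an invariant vector field $Y$.
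\end{proof}

\section{Isotropic projections and quasiconformal maps}\label{s:iso}

\subsection{Graphs over isotropic coordinates}
Linear coordinates $(a,b)\in\C^l\times\C^l$ on $\C^{2l}$ are \emph{isotropic} if $u^2=\sum a_jb_j$. Every maximal isotropic subspace is $\{a=0\}$ for some such coordinates. Every non-zero isotropic linear form can be taken as $a_1$. Every linear change of $a$ extends to a change of isotropic coordinates. A \emph{slice} is a level set of $(a_1,\dots,a_{l-1})$.

\begin{Proposition}\label{p:graph}
Let $H$ be a non-empty manifold of dimension $2l$, let $u\colon H\to\C^{2l}$ be smooth, and put $q(x,y)=(u(x)-u(y))^2$. Assume the following.
\begin{itemize}
\item[(i)] There is a continuous $\beta\colon H\to\C$ such that, at each point, the numbers $e^{2\beta}du(X)^2$ with $X\ne0$ lie in a sector of opening $\pi-\eps$.
\item[(ii)] $q(x,y)\ne0$ for $x\ne y$, and $|q(x,y)|\to\infty$ as $y\to\infty$ with $x$ fixed.
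\end{itemize}
Then, in any isotropic coordinates, $a\colon H\to\C^l$ is a diffeomorphism. On each slice, $b_l$ is an orientation-reversing $L$-quasiconformal homeomorphism of $\C$ as a function of $a_l$. The constant $L$ depends only on $\eps$.
\end{Proposition}

\begin{proof}
By (i) and (ii), $a$ is an injective local diffeomorphism. Let $S$ be a component of a non-empty slice. On $S$ we have $du^2=da_l\,db_l$, and $q$ is the product of the increments of $a_l$ and $b_l$. So $a_l$ and $b_l$ are both injective local diffeomorphisms on $S$. Put $\Omega=a_l(S)$ and $f=b_l\circ a_l^{-1}\colon\Omega\to\C$.

\emph{Step 1. The map $f$ is quasiconformal.} Write $df(\zeta)=\lambda\overline\zeta+\mu\zeta$. By (i), the values $\lambda|\zeta|^2+\mu\zeta^2$ for $\zeta\neq0$ lie in an angle of size $\pi-\eps$. This forces $|\mu|\le\cos(\eps/2)|\lambda|$. So $f$ reverses the orientation and has bounded dilatation.

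\emph{Step 2. The domain $\Omega$ is simply connected.} Let $J\subset\Omega$ be a smooth Jordan curve, oriented counterclockwise, and let $X$ be the velocity of the corresponding loop in $S$. The loop $e^{2\beta}da_l(X)\,db_l(X)$ avoids $(-\infty,0]$, and $\beta$ is single valued. So the turning numbers of $J$ and $f(J)$ are opposite, and $f(J)$ runs clockwise.

Since $f$ reverses the orientation, it maps the part of $\Omega$ inside $J$ to the inside of $f(J)$. Thus $a_l$ and $b_l$ are both bounded on this part. By (ii), the part is relatively compact in $\Omega$, so it is the whole inside of $J$.

\emph{Step 3. We have $\Omega=\C$.} Otherwise, by Step 2, $\C\setminus\Omega$ contains a non-degenerate continuum. The curves in $\Omega$ joining a fixed closed disc to a finite boundary point then form a family of positive modulus. By (ii), their images under $f$ are unbounded, so the image family has modulus zero. This contradicts the quasi-invariance of the modulus \cite{LV}. Hence $\Omega=\C$, and so $f(\C)=\C$ as well.

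After a linear change of $a$, the same argument applies to any direction in $\C^l$. So $a(H)$ contains every complex line that it meets, and $a(H)=\C^l$.
\end{proof}

\subsection{Horospheres}\label{ss:horo}
Let $z\colon N\to\X^{-1}_n$ be as in Theorem \ref{t:CH}. Let $\xi$ be an isotropic vector such that $z\cdot\xi$ is nowhere zero on $N$. Choose an isotropic vector $\xi^*$ with $\xi\cdot\xi^*=-1$, and identify $\{\xi,\xi^*\}^\perp$ with $\C^{n-1}$. Since $N\cong\R^n$, there are smooth maps $\beta\colon N\to\C$ and $u\colon N\to\C^{n-1}$ with
\begin{equation}\label{eq:horo}
z=e^\beta\Big(\xi^*+u+\tfrac12(u^2+e^{-2\beta})\,\xi\Big).
\end{equation}
A direct computation gives $g=d\beta^2+e^{2\beta}du\cdot du$, and
\[
F(x,y)=\cosh(\beta(x)-\beta(y))+\tfrac12e^{\beta(x)+\beta(y)}(u(x)-u(y))^2.
\]
We have $g(d\beta,d\beta)=1$, so $|d\Re\beta|\ge c$. By completeness, every \emph{horosphere} $H_t=\{\Re\beta=t\}$ is a non-empty hypersurface.

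On $H_t$ we have $e^{2\beta}du\cdot du=g+(d\Im\beta)^2$, and $\cosh(\beta(x)-\beta(y))\in[-1,1]$. So Lemma \ref{l:lin}(a) gives hypothesis (i) of Proposition \ref{p:graph}, and Theorem \ref{t:CH} gives hypothesis (ii). Therefore, \emph{if $n$ is odd, Proposition \ref{p:graph} applies to every $H_t$, with $L$ independent of $t$.}

\begin{Cor}\label{c:onto}
Let $z\colon N\to\X^k_n$ be as in Theorem \ref{t:CH}, with $n\ge2$.
\begin{itemize}
\item[(1)] If $k=0$ and $\nu\ne0$ is isotropic, then $z\cdot\nu\colon N\to\C$ is surjective.
\item[(2)] Let $k=-1$, and let $\xi,\eta$ be isotropic vectors such that $z\cdot\xi$ and $z\cdot\eta$ are nowhere zero. If $\xi\cdot\eta=0$, then $\xi$ and $\eta$ are proportional.
\end{itemize}
\end{Cor}

\begin{proof}
(1) If $n$ is even, apply Proposition \ref{p:graph} to $z$, with $\beta=0$. If $n$ is odd, apply it to $N\times\R$ with the metric $g+dt^2$.

(2) Suppose first that $n$ is odd. Write $\eta=\nu+s\xi$, with $\nu\in\C^{n-1}$ isotropic. Then $z\cdot\eta=e^\beta(u\cdot\nu-s)$. If $\nu\ne0$, then $u\cdot\nu$ takes every value on $H_0$, so $z\cdot\eta$ has a zero. Hence $\nu=0$.

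If $n$ is even, apply the odd case to the map
\[
N\times\R\to\X^{-1}_{n+1},\qquad(x,t)\mapsto(\cosh(t)\,z(x),\sinh t).
\]
It induces the metric $dt^2+\cosh^2(t)\,g$, which is uniformly sectorial with respect to the corresponding warped Riemannian metric.
\end{proof}

\section{A Bieberbach Theorem for complex metrics}\label{s:flat}

\begin{proof}[Proof of Theorem \ref{B}]
Let $N=\widetilde M$ and $q(x,y)=(z(x)-z(y))^2$. Choose a base point $x_0$, and assume $z(x_0)=0$. By Theorem \ref{t:CH}, $\rho$ is faithful and discrete. We write $|\gamma|$ for the word length.

\emph{Step 1. The group $\Gamma$ is virtually nilpotent.} We claim that
\begin{equation}\label{eq:small}
\|z(y)\|=o(|z(y)^2|)\qquad\text{as }y\to\infty.
\end{equation}
Otherwise there are points $y_j\to\infty$ such that $w_j=z(y_j)$ satisfies $|w_j^2|\le C\|w_j\|$. Along a subsequence, $(z-w_j)^2/\|w_j\|$ converges locally uniformly to $s-2z\cdot\nu$, with $s\in\C$ and $\nu\ne0$ isotropic. By Corollary \ref{c:onto} this limit has a zero, and the zero is stable. So $q(x_j,y_j)=0$ for a bounded sequence $x_j$. This contradicts Theorem \ref{t:CH}.

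By \eqref{eq:small}, $q(x,y)/q(x_0,y)\to1$ as $y\to\infty$, for each fixed $x$. Take $x=\gamma'x_0$ with $\gamma'$ a generator, and $y=\gamma^{-1}x_0$. By invariance,
\[
q(\gamma\gamma'x_0,x_0)/q(\gamma x_0,x_0)\to1\qquad\text{as }|\gamma|\to\infty.
\]
Multiplying along a geodesic word and using \eqref{eq:small} again, we get
\begin{equation}\label{eq:subexp}
\|z(\gamma x_0)\|\le e^{o(|\gamma|)}.
\end{equation}
By \eqref{eq:re} and Theorem \ref{t:CH}, the points $\Re z(\gamma x_0)\in\R^n$ are uniformly separated. So $\Gamma$ has subexponential growth. Being linear, it is virtually nilpotent \cite{Tits,Mil,Wolf}. Choose a nilpotent subgroup $\Gamma'$ of finite index whose complex Zariski closure $G$ is connected.

\emph{Step 2. The group $G$ is unipotent.} The space of affine functions on $\C^n$ is a sum of generalized weight spaces for $G$. If $G$ is not unipotent, there are a character $\chi\ne1$ and a non-constant affine function $f$ with $f\circ\rho(\gamma)=\chi(\gamma)f$. Since $G$ is connected, $\chi^2\ne1$. Hence the linear part of $f$ is isotropic, and $f\circ z$ is surjective by Corollary \ref{c:onto}.

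If $|\chi|\equiv1$ on $\Gamma'$, then $|f\circ z|$ is $\Gamma'$-invariant, hence bounded. This is impossible. If $|\chi(\gamma)|>1$ for some $\gamma$, then $f(z(\gamma^jx))$ grows exponentially for a suitable $x$. This contradicts \eqref{eq:subexp}, applied with base point $x$.

It follows that $\rho(\Gamma')$ is a lattice in its real Zariski closure \cite[Chapter II]{Rag}. We regard the Lie algebra $\mathfrak n$ of this closure as an algebra of Killing fields $X(u)=B_Xu+b_X$, with $B_X$ skew-symmetric. The complex span of $\mathfrak n$ is the Lie algebra of $G$.

\emph{Step 3. The group $G$ is transitive on $\C^n$.} Choose linear coordinates $u_1,\dots,u_n$ in which $G$ is triangular. Suppose that $j$ is the first index such that $G$ is not transitive on the space $\C^j$ of the first $j$ coordinates. The stabilizer of a point of $\C^{j-1}$ is connected and acts on the fibre by translations, so it acts trivially there. Hence the orbits in $\C^j$ are polynomial graphs over $\C^{j-1}$. This gives an invariant polynomial
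\[
P=u_j-p(u_1,\dots,u_{j-1}).
\]
The square of its gradient is an invariant polynomial in $u_1,\dots,u_{j-1}$, so it is constant. After rescaling $P$, this constant is $0$ or $1$. Since $dP$ never vanishes, Lemma \ref{l:lin}(c) shows that $\Re P\circ z$ has no critical point. But this function descends to the closed manifold $N/\Gamma'$, a contradiction.

\emph{Step 4. The algebra $\mathfrak n$ is abelian.} Suppose not. Let $\mathfrak c$ be the last non-zero term of the lower central series. Choose $Y$ in the preceding term with $[\mathfrak n,Y]\ne0$.

For $X,X'\in\mathfrak c\otimes\C$ the function $X\cdot X'$ is $G$-invariant, so it is constant by Step 3. Expanding $X(u)^2$ gives $B_X^2=0$ and $B_Xb_X=0$. Hence $\exp(X)u=u+X(u)$.

So for $X\ne0$ in the lattice $\Lambda=\mathfrak c\cap\log\rho(\Gamma')$, we have $X^2=q(x_0,\gamma x_0)$ for some $\gamma\ne1$. By Theorem \ref{t:CH}, these numbers are bounded away from $0$. The same theorem applies to $e^{i\psi}g$ for all small $|\psi|$, so these numbers also avoid an open cone around the negative axis. By homogeneity and density, $X^2\ne-1$ for all $X\in\mathfrak c$.

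We claim that the bilinear form on $\mathfrak c\otimes\C$ is non-degenerate. Let $X_1+iX_2$ lie in its radical, with $X_1,X_2\in\mathfrak c$. For $W\in\mathfrak c$ and $\zeta=s+it$, we have
\[
(sX_1+tX_2+W)^2=\zeta^2X_1^2+2\zeta\,X_1\cdot W+W^2.
\]
This polynomial in $\zeta$ omits the value $-1$, so it is constant. Thus $X_1$ and $X_2$ both lie in the radical. Every real line in $\mathfrak c$ has non-zero points of $\Lambda$ arbitrarily close to it. If the line were in the radical, the squares of those points would tend to $0$. So $X_1=X_2=0$, which proves the claim.

We can therefore choose $X\in\mathfrak c\otimes\C$ such that the constants $X\cdot[W,Y]$, for $W\in\mathfrak n$, are real and not all zero. Consider the polynomial $P=X\cdot Y$. Its derivative along $W\in\mathfrak n$ is $X\cdot[W,Y]$. So $dP$ never vanishes, and $\Im P$ is $\Gamma'$-invariant.

Since $[X,Y]=0$, the gradient of $P$ is $-2B_XY$. It is isotropic, because $B_X^2=0$. By Lemma \ref{l:lin}(c), $\Im P\circ z$ has no critical point on the closed manifold $N/\Gamma'$. This is a contradiction.

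\emph{Step 5. Conclusion.} By Step 4, $B_Xb_Y=B_Yb_X$ for all $X,Y\in\mathfrak n$. So $B_Xb_Y\cdot b_W$ is symmetric in $X,Y$ and skew-symmetric in $Y,W$, and it must vanish. The vectors $b_X$ span $\C^n$ by Step 3, so every $B_X$ is zero. Thus $\Gamma'$ acts by translations, and the linear holonomy of $\Gamma$ is finite.

After conjugation, the linear holonomy lies in $O(n)$. Then $\Re z\colon N\to\R^n$ is equivariant for an action by Euclidean isometries. It is a local diffeomorphism, because $i\R^n$ is timelike. The pull-back of the Euclidean metric descends to $M$.
\end{proof}

\section{The holonomy in curvature $-1$}\label{s:anosov}

From now on $M$ is closed, $g$ is sectorial of curvature $-1$, and $N=\widetilde M$. We fix a compact set $D\subset N$ with $\Gamma D=N$, and a point $x_0\in D$. The group $\Gamma$ is torsion free, because $N\cong\R^n$. By Theorem \ref{t:CH}, $z(x)\cdot z(y)\ne0$ for all $x,y\in N$.

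\subsection{The limit set}
Let $K$ be the set of isotropic lines $[\xi]\subset\C^{n+1}$ such that $z\cdot\xi$ is nowhere zero on $N$. This set is $\Gamma$-invariant. By Corollary \ref{c:onto}, \emph{two distinct points of $K$ are never orthogonal.}

\begin{Lemma}\label{l:hurwitz}
The set $K$ is closed. If $y_j\to\infty$ in $N$, then every accumulation point of $[z(y_j)]$ lies in $K$.
\end{Lemma}

\begin{proof}
In both cases we have vectors $v_j$ converging to a non-zero isotropic vector $\xi$, with $z\cdot v_j$ nowhere zero. Suppose $z(x)\cdot\xi=0$. Then $\xi$ is tangent to the quadric at $z(x)$, and it is the gradient of $z\cdot\xi$ there. So this zero is stable, which is a contradiction.
\end{proof}

We write $s_1\ge s_2\ge\cdots$ for the singular values of a matrix.

\begin{Lemma}\label{l:rank}
As $|\gamma|\to\infty$, every accumulation point of $\rho(\gamma)/\|\rho(\gamma)\|$ has rank one, and its image lies in $K$. In particular $s_2(\rho(\gamma))/s_1(\rho(\gamma))\to0$. Moreover, there is $C_0\geq1$ such that
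\[
\|\rho(\gamma)\|\le C_0\,|z(x)\cdot z(\gamma y)|\qquad\text{for all }x,y\in D,\ \gamma\in\Gamma.
\]
\end{Lemma}

\begin{proof}
Since $z$ is proper, $\|\rho(\gamma)\|\to\infty$. So an accumulation point $A$ satisfies ${}^tAA=0$, and its image is isotropic.

By Lemma \ref{l:hurwitz}, $[Az(y)]\in K$ whenever $Az(y)\ne0$. These points of $K$ are mutually orthogonal, so they coincide. The vectors $z(y)$ span $\C^{n+1}$, so $Av=(v\cdot\eta)\xi$ for some vector $\eta$ and some $[\xi]\in K$. The same argument for ${}^t\rho(\gamma)=\rho(\gamma^{-1})$ gives $[\eta]\in K$.

Hence $z(x)\cdot Az(y)$ is nowhere zero. The inequality follows by compactness.
\end{proof}

\subsection{Timelike spheres}
Let $\Sigma=iS^n\subset\X^{-1}_n$. Its tangent spaces are timelike, so $z$ is transverse to every translate of $\Sigma$ by $O(n+1,\C)$. Two points of the same translate have product in $[-1,1]$. By Theorem \ref{t:CH}, each translate therefore contains at most one point of $z(N)$. After conjugation we assume $z(x_0)\in\Sigma$.

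\begin{Lemma}\label{l:sphere}
Let $Q$ be a real skew-symmetric matrix of norm $1$. Then there is a path $(x_t)_{t\in\R}$ in $N$, through $x_0$, such that $z(x_t)\in e^{itQ}\Sigma$ for all $t$.
\end{Lemma}

\begin{proof}
By transversality the path exists locally. Put $v_t=e^{-itQ}z(x_t)\in\Sigma$. Then
\[
e^{-itQ}dz(\dot x_t)=\dot v_t+iQv_t.
\]
Here $\dot v_t$ is imaginary, while $iQv_t$ is real and has norm at most $1$. By \eqref{eq:re} and Lemma \ref{l:lin}(b), $|\dot x_t|\le1/c$. Completeness lets us continue the path for all $t$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Write the polar decomposition $\rho(\gamma)=e^{iTQ}O$, with $O\in O(n+1)$, $Q$ as above, and $e^T=\|\rho(\gamma)\|$. The points $z(x_T)$ and $z(\gamma x_0)$ both lie on $e^{iTQ}\Sigma$. So $x_T=\gamma x_0$. Moreover
\[
|z(x_t)\cdot z(x_{t'})|\le\|e^{i(t'-t)Q}\|=e^{|t'-t|}.
\]

By Lemma \ref{l:rank}, we can fix $R_0$ such that $s_2/s_1\le e^{-1}C_0^{-2}$ for all elements of $\rho(\Gamma)$ of norm at least $e^{R_0-1}$. If $T\ge R_0$, write $T=JR$, with $J$ an integer and $R\in[R_0,2R_0]$. Choose $\gamma_j\in\Gamma$ with $x_{jR}\in\gamma_jD$, taking $\gamma_0=1$ and $\gamma_J=\gamma$. By Lemma \ref{l:rank}, the matrices $A_j=\rho(\gamma_{j-1}^{-1}\gamma_j)$ have norm at most $C_0e^R$.

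In every case
\[
s_1(A_j)\,s_2(A_j)\le e^{2R-1}.
\]
Indeed, this is clear if $\|A_j\|\le e^{R-1}$, and otherwise it follows from the choice of $R_0$. The function $s_1s_2$ is submultiplicative, and $s_1(\rho(\gamma))=e^T$. Therefore
\[
\frac{s_2(\rho(\gamma))}{s_1(\rho(\gamma))}\le e^{-J}\le e^{-T/(2R_0)}.
\]
By Theorem \ref{t:CH}, $e^T\ge\sinh(c\,d(x_0,\gamma x_0))$. So $s_2/s_1$ decays exponentially in $|\gamma|$.

By \cite{KLP,BPS}, this exponential gap implies that $\Gamma$ is Gromov hyperbolic and that $\rho$ is projective Anosov. The boundary map is an equivariant homeomorphism from $\partial\Gamma$ onto the set of images of the rank one limits of Lemma \ref{l:rank}. Each $\rho(\gamma)\ne1$ has a simple eigenvalue of maximal modulus, whose eigenline corresponds to the attracting fixed point of $\gamma$.

\emph{The image of the boundary map is all of $K$.} Given $[\xi]\in K$, pick $y_j$ on the horosphere $H_{-j}$ of $\xi$. Then $z(y_j)\cdot\xi\to0$, so $y_j\to\infty$. An accumulation point of $[z(y_j)]$ lies in the image of the boundary map, by Lemma \ref{l:rank}. It is orthogonal to $\xi$, so it equals $[\xi]$.

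Finally, let $M$ be an oriented surface. By Step 1 of the proof of Proposition \ref{p:graph}, applied pointwise, the two linear factors of $g$ induce opposite orientations. So $g$ is positive in the sense of \cite{BE}. By \cite[Section 6]{BE}, $z$ is then a pair $(f_1,f_2)$ of local diffeomorphisms to $\mathbb{CP}^1$, with a common holonomy in $PSL(2,\C)$. In these coordinates,
\begin{align*}
F(x,y)-1&=-2\,\frac{(f_1(x)-f_1(y))(f_2(x)-f_2(y))}{(f_1(x)-f_2(x))(f_1(y)-f_2(y))},\\
F(x,y)+1&=2\,\frac{(f_1(x)-f_2(y))(f_1(y)-f_2(x))}{(f_1(x)-f_2(x))(f_1(y)-f_2(y))}.
\end{align*}
By Theorem \ref{t:CH}, $f_1$ and $f_2$ are injective and have disjoint images. These images have compact quotients, so they are two invariant components of the domain of discontinuity. The holonomy is therefore quasi-Fuchsian \cite{Mas}, and $g$ is the Bers metric of its conformal class. \qed

\section{A Mostow Theorem for complex metrics}\label{s:rigid}

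We keep the notation of Section \ref{s:anosov}, and we assume $n=2l+1$ with $l\ge1$. We use two standard facts on non-elementary hyperbolic groups \cite{Gro,Bow}. The action on triples of distinct boundary points is cocompact, and the pairs of fixed points of elements are dense in $\partial\Gamma\times\partial\Gamma$.

\subsection{The limit set in an affine chart}
Fix $[\xi]\in K$, and use the coordinates of Section \ref{ss:horo}. For $u\in\C^{2l}$ put $\xi_u=\xi^*+u+\frac12u^2\xi$. Then
\[
q(u,u'):=(u-u')^2=-2\,\xi_u\cdot\xi_{u'}.
\]
The set $K\setminus\{[\xi]\}$ is identified with the closed set $E=\{u\mid[\xi_u]\in K\}$. The function $q$ does not vanish on pairs of distinct points of $E$. The stabilizer of $[\xi]$ in $O(n+1,\C)$ acts on $\C^{2l}$ by \emph{similarities}, that is, affine maps that multiply $q$ by a constant.

\begin{Lemma}\label{l:infty}
Let $A\in O(n+1,\C)$ be such that $[\xi]\in AK$. Let $v_j=\xi_{u_j}+t_j\xi$, with $t_j$ bounded and $\|u_j\|\to\infty$. Assume that all accumulation points of $[v_j]$ lie in $AK$. Then $u_j^2\to\infty$, and the distance from $u_j$ to the union of the maximal isotropic subspaces tends to infinity.
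\end{Lemma}

\begin{proof}
We have $v_j\cdot\xi=-1$ and $\|v_j\|\to\infty$. So every accumulation point is orthogonal to $\xi$, and hence equals $[\xi]$. This means that $|u_j^2|/\|u_j\|\to\infty$. To conclude, note that $|u^2|\le3\|u\|\operatorname{dist}(u,\Pi)$ for every isotropic subspace $\Pi$.
\end{proof}

\begin{Lemma}\label{l:E}
In any isotropic coordinates, $a\colon E\to\C^l$ is a homeomorphism. On each slice of $E$, $b_l$ is an orientation-reversing quasiconformal homeomorphism of $\C$ as a function of $a_l$.
\end{Lemma}

\begin{proof}
By Proposition \ref{p:graph}, each $u(H_t)$ is the graph of a map $\C^l\to\C^l$. Take $t_j\to+\infty$ and points $y_j\in H_{t_j}$ whose $a$-coordinates converge. Then $y_j\to\infty$ in $N$. By \eqref{eq:horo} and Lemmas \ref{l:hurwitz} and \ref{l:infty}, the sequence $u(y_j)$ is bounded and its accumulation points lie in $E$.

The map $a$ is injective on $E$, because $q\ne0$. So the graphs converge locally uniformly to a continuous graph, and this graph is $E$. On each slice, the limit function is injective, again because $q\ne0$. It is a locally uniform limit of $L$-quasiconformal maps, so it is $L$-quasiconformal \cite{LV}.
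\end{proof}

In particular $K$ is a sphere of dimension $2l$, and $\Gamma$ is non-elementary.

The function $q$ has a continuous argument $\theta(u,u')$ on the space of pairs of distinct points of $E$. If $l\ge2$, this is because that space is simply connected. If $l=1$, then $q$ is the product of the increments of $a_1$ and $b_1$, and these have opposite winding numbers. We call $\theta$ the \emph{phase}. The aim is to prove that it is constant in a suitable chart.

\subsection{Self-similarity}
Fix $e\in\C^{2l}$ with $e^2=1$. The group $O(n+1,\C)$ is transitive on triples of pairwise non-orthogonal isotropic lines, and $\Gamma$ is cocompact on triples of distinct points of $K$. So there is a compact set $\mathcal C\subset O(n+1,\C)$ with the following properties.
\begin{itemize}
\item For $A\in\mathcal C$, the set $AK$ contains $[\xi]$, $[\xi_0]$ and $[\xi_e]$. We put $E_A=\{u\mid[\xi_u]\in AK\}$.
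\item For distinct $u,u'\in E$, there are $A\in\mathcal C$ and $\gamma\in\Gamma$ such that $A\rho(\gamma)$ fixes $[\xi]$ and induces a similarity $S$ with $S(u)=0$, $S(u')=e$ and $S(E)=E_A$. We say that $S$ \emph{normalizes} the pair $(u,u')$.
\end{itemize}

Lemma \ref{l:E}, applied to the developing map $Az$, shows that $E_A$ projects homeomorphically along every maximal isotropic subspace $\Pi$. Lemma \ref{l:infty} and the compactness of $\mathcal C$ give two further facts.
\begin{itemize}
\item For each $R$, the sets $\{v\in E_A\mid|v^2|\le R\}$ are bounded, uniformly in $A\in\mathcal C$.
\item The point of $E_A$ with a given projection along $\Pi$ depends continuously on $A$, on $\Pi$ and on the projection.
\end{itemize}
It follows that the phase $\theta_A$ of $E_A$, normalized by $\theta_A(0,e)=0$, depends continuously on $A$. If $S$ normalizes $(u,u')$, then
\begin{equation}\label{eq:phase}
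\theta_A(Sv,Sv')=\theta(v,v')-\theta(u,u').
\end{equation}

Put $\delta=|q|^{1/2}$. Fix isotropic coordinates, and let $\mu$ be the pull-back to $E$ of Lebesgue measure under $a$.

\begin{Lemma}\label{l:doubling}
There is a constant $C$ such that the following hold on $E$.
\begin{itemize}
\item[(1)] $\delta(u',u'')\le C\max\{\delta(u,u'),\delta(u,u'')\}$.
\item[(2)] The $\delta$-balls satisfy $\mu(B(u,2r))\le C\mu(B(u,r))$.
\item[(3)] If $\delta(u,u')=\delta(u,u'')>0$, then $|\theta(u,u')-\theta(u,u'')|\le C$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (1) and (3), assume $\delta(u,u'')\le\delta(u,u')$ and normalize $(u,u')$. Then $S(u'')$ lies in a fixed bounded set, which gives (1). For (3), use \eqref{eq:phase} and the continuity of $\theta_A(0,v)$ on the compact set of pairs $(A,v)$ with $v\in E_A$ and $|v^2|=1$.

For (2), choose $u'$ with $\delta(u,u')=r$ and normalize $(u,u')$. Up to a constant factor, $S$ carries $\mu$ to the pull-back of Lebesgue measure under the Hermitian orthogonal projection along some maximal isotropic subspace $\Pi$. These subspaces form a compact set. By continuity, the projection of $\{v\in E_A\mid|v^2|<1\}$ contains a ball of definite radius around $0$. The projection of $\{v\in E_A\mid|v^2|<4\}$ is uniformly bounded.
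\end{proof}

\subsection{The phase is bounded}

\begin{Proposition}\label{p:bounded}
There is $A\in\mathcal C$ such that $\theta_A$ is bounded.
\end{Proposition}

\begin{proof}
Consider the closed sets
\[
E^{(j)}=\{u\in E\ \mid\ |\theta(u,u')|\le j\text{ whenever }0<\delta(u,u')<1/j\}.
\]

A quasiconformal map of the plane is differentiable with non-zero Jacobian almost everywhere \cite{LV}. Let $u$ be such a point for its slice. For $u'$ in the same slice,
\[
q(u,u')=\lambda|\zeta|^2+\lambda'\zeta^2+o(|\zeta|^2),\qquad|\lambda'|<|\lambda|,
\]
where $\zeta$ is the increment of $a_l$. So $\theta(u,u')$ stays bounded as $u'\to u$ within the slice. Every small value of $\delta(u,\cdot)$ is attained near $u$ in the slice. By Lemma \ref{l:doubling}(3), $u$ therefore belongs to some $E^{(j)}$. By Fubini's Theorem, $\mu(E^{(j)})>0$ for some $j$.

By Lemma \ref{l:doubling}(1) and (2), the Lebesgue density theorem holds for $\delta$-balls \cite[Chapter I]{Ste}. Let $u_0\in E^{(j)}$ be a density point. By the doubling property, for each fixed $R$, every point of $B(u_0,Rr)$ lies within $\delta$-distance $o(r)$ of $E^{(j)}$ as $r\to0$.

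Choose $u_i\to u_0$ in $E\setminus\{u_0\}$, and let $S_i$ normalize $(u_0,u_i)$. Passing to a subsequence, the corresponding matrices $A_i$ converge to some $A\in\mathcal C$. Every point of $E_A$ is a limit of points of $E_{A_i}$. By the previous paragraph, and because $q$ does not vanish on pairs of distinct points of $E_A$, it is also a limit of points of $S_i(E^{(j)})$.

Take distinct $v,v'\in E_A$, and approximate them by points $v_i,v_i'\in S_i(E^{(j)})$. Apply \eqref{eq:phase} to $S_i^{-1}v_i$ and $S_i^{-1}v'_i$. For large $i$, both terms on the right have modulus at most $j$. In the limit, $|\theta_A(v,v')|\le2j$.
\end{proof}

From now on we replace $z$ by $Az$ and conjugate $\rho$ accordingly. So $\theta$ is bounded on $E$.

\subsection{The limit set is a round sphere}

\begin{Proposition}\label{p:round}
After conjugation, $K$ is the projectivized null cone of a real form $\R^{n,1}\subset\C^{n+1}$.
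\end{Proposition}

\begin{proof}
\emph{Step 1. Dominant eigenvalues are real.} Let $\gamma\ne1$ have dominant eigenvalue $\lambda(\gamma)$. After conjugating $\gamma$ in $\Gamma$, its attracting line is $[\xi_p]$ for some $p\in E$.

On a small neighbourhood $V\subset E$ of $p$, homeomorphic to a ball, write $\rho(\gamma)\xi_u=h(u)\,\xi_{\gamma u}$. Then $h(p)=\lambda(\gamma)$, and
\[
q(u,u')=h(u)h(u')\,q(\gamma u,\gamma u').
\]
Let $\psi$ be a continuous argument of $h$ on $V$. The space of pairs of distinct points of $V$ is connected. So there is a single integer $m$ such that
\[
\theta(\gamma u,\gamma u')-\theta(u,u')=2\pi m-\psi(u)-\psi(u').
\]
Along the forward orbit of a pair close to $p$, the increments of $\theta$ converge to $2\pi m-2\psi(p)$. Since $\theta$ is bounded, this limit is zero. Hence $\lambda(\gamma)$ is real.

\emph{Step 2. The phase is constant.} Let $\gamma_\pm$ be vectors spanning the attracting and repelling lines of $\gamma$. The matrices $\rho(\gamma)^i/\lambda(\gamma)^i$ converge to the projection onto $\C\gamma_+$ along $\gamma_-^\perp$. So if $\gamma$ and $\eta$ have four distinct fixed points, then
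\[
\frac{\lambda(\gamma^i\eta^i)}{\lambda(\gamma)^i\lambda(\eta)^i}\longrightarrow
\frac{(\gamma_-\cdot\eta_+)(\gamma_+\cdot\eta_-)}{(\gamma_+\cdot\gamma_-)(\eta_+\cdot\eta_-)}.
\]
By Step 1 this cross-ratio is real. By density, it is real for any four distinct points of $K$.

Taking one of the four points to be $[\xi]$, we see that $q(u,u')/q(u,u'')$ is real for all distinct $u,u',u''\in E$. By continuity and connectedness, $\theta$ is constant. After a similarity, $0\in E$ and $q>0$ on all pairs of distinct points.

\emph{Step 3. The set $E$ is a Euclidean real form.} By polarization, the bilinear form is real on the real span $W$ of $E$. Write $W$ as an orthogonal sum $W_+\oplus W'$, with $W_+$ positive definite and $W'$ negative semi-definite.

Since $q>0$, the projection $E\to W_+$ is injective. By invariance of domain, $\dim W_+\ge2l$. Hence $W_+$ is a real form of $\C^{2l}$, and $W'=0$. The set $E\cong\R^{2l}$ is then open and closed in $W_+$, so $E=W_+$. Thus $K$ is the projectivized null cone of $W_+\oplus\R\xi\oplus\R\xi^*\cong\R^{n,1}$.
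\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $A\in O(n+1,\C)$ preserve $K$, and let $\overline A$ be its conjugate with respect to $\R^{n,1}$. Then $\overline A^{\,-1}A$ fixes $K$ pointwise, so it equals $\pm1$. Hence $A$ or $iA$ is real. The second case would give an anti-isometry of $\R^{n,1}$, which does not exist. So $\rho(\Gamma)\subset O(n,1)$.

Write a point of $z(N)$ as $x+iy$, with $x,y\in\R^{n,1}$. Then $x\cdot y=0$ and $y^2=x^2+1$. If $x^2\ge0$, the span of $x$ and $y$ is positive semi-definite, so some non-zero null vector of $\R^{n,1}$ is orthogonal to both. This contradicts the definition of $K$.

So $x$ is timelike, and $y$ is spacelike or zero. Put $p=x/\sqrt{-x^2}$. Then
\[
x+iy=\exp_p(iY),\qquad Y\in p^\perp\cap\R^{n,1},\quad|Y|<\pi/2.
\]
Since $N$ is connected, all these points $p$ lie on one sheet $\Hy^n$ of the hyperboloid. The fibre over $p$ is a hemisphere in the timelike subspace $\R p\oplus i(p^\perp\cap\R^{n,1})$.

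Therefore $p\circ z\colon N\to\Hy^n$ is an equivariant local diffeomorphism. The pull-back of the hyperbolic metric descends to the closed manifold $M$, so it is complete, and $p\circ z$ is a diffeomorphism. It identifies $M$ with $\Hy^n/\rho(\Gamma)$, and it identifies $z$ with $p\mapsto\exp_p(iY(p))$ for an invariant vector field $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Riemannian metrics are allowable, and allowable metrics are sectorial. So the first claim follows from Theorems \ref{A}, \ref{B} and \ref{D}.

For the second claim we may assume that $M$ is oriented. Up to sign, the volume form of $g$ is the pull-back by $z$ of the holomorphic volume form of $\X^k_n$. That form is closed. By Stokes' Theorem, applied to the equivariant homotopy $\exp_p(itY(p))$ for $t\in[0,1]$, the integral of its pull-back is the volume of $g_0$. The sign is positive, because the volume form of an allowable metric has positive real part.
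\end{proof}

\end{document}
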